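# A one-step maximum principle for the slightly supercritical SQG equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coti Zelati and Vicol proved that solutions of the supercritical SQG equation with data of any given size are global, provided the order of the dissipation is close enough to 1. We give a short proof. A single two-point maximum principle, with an explicit barrier and no case distinctions, gives a Lipschitz bound directly. At a maximum point, transport and dissipation combine into one integral, whose kernel is nonnegative near its singularity.

## 1. The result

On $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ we consider mean-zero solutions of

$$
\partial_t\theta+u\cdot\nabla\theta+\Lambda^\gamma\theta=0,\qquad u=\mathcal R^\perp\theta=\nabla^\perp\Lambda^{-1}\theta,\qquad \theta(0)=\theta_0, \tag{1}
$$

where $\Lambda=(-\Delta)^{1/2}$. We regard functions on $\mathbb T^2$ as periodic functions on $\mathbb R^2$, and write $[f]_\beta=\sup_{x\ne y}|f(x)-f(y)|/|x-y|^\beta$.

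**Theorem 1** (Coti Zelati–Vicol [CZV, Theorem 1.1]). *For every $R>0$ there is $\gamma_1(R)\in(0,1)$ with the following property. If $\gamma\in[\gamma_1,1)$, and $\theta_0\in H^2(\mathbb T^2)$ has mean zero and satisfies*

$$\|\theta_0\|_{L^2}^{\gamma/2}\|\theta_0\|_{\dot H^2}^{1-\gamma/2}\le R,$$

*then (1) has a unique global solution*

$$\theta\in L^\infty_{\rm loc}([0,\infty);H^2)\cap L^2_{\rm loc}([0,\infty);H^{2+\gamma/2}),$$

*and this solution is smooth for $t>0$.*

We prove it in a slightly stronger form, in which only the scale-invariant Hölder seminorm is restricted.

**Theorem 2.** *There is an absolute constant $c>0$ such that the conclusion of Theorem 1 holds whenever $\frac12\le\gamma<1$, $\theta_0\in H^2(\mathbb T^2)$ has mean zero, and*

$$[\theta_0]_{1-\gamma}<\frac{c}{1-\gamma}.$$

### Previous proofs

The proof in [CZV] has three parts:

1. An eventual Hölder regularity theorem with an explicit regularization time. It uses a time-dependent weight, a nonlinear lower bound for the dissipation, and a separate estimate of the velocity increments.
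2. The theorem that $C^\alpha$ solutions with $\alpha>1-\gamma$ are smooth [CW].
3. A quantitative lower bound on the local existence time, which is compared with the regularization time.

Miao and Xue [MX] follow the same plan for more general equations, using time-dependent moduli of continuity.

For the critical case $\gamma=1$ there are several proofs [KNV, CaV, KN, CV, CTV]. Kiselev, Nazarov and Volberg [KNV] propagate a piecewise defined modulus of continuity. They estimate velocity and dissipation separately, treat two ranges of distances, and need a further argument on the diagonal. Yu [Y] adapted their method to small data for $\gamma<1$.

The most recent simplification I know of is Caselli's [Ca], also for $\gamma=1$. It derives the estimates of [CV, CTV] from an extension identity for the half-Laplacian. It then runs two maximum principles, one for a Hölder norm and one for the gradient.

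### What is new

The contribution of this note is the proof. It uses none of the three parts above, and it does not use critical global regularity. There is no intermediate Hölder estimate and no separate bound on velocity increments. Everything rests on Lemma 3, whose proof is one truncation and one change of variables in a single integral.

Several ideas are borrowed. Propagating a modulus of continuity for SQG is due to [KNV]. Absorbing the singular part of the velocity into the dissipation appears in other forms in [K, DKV, CV]. Moving a finite difference onto a truncated kernel is from [CV]. Arguing at a positive maximum in doubled variables is standard for viscosity solutions [IL].

## 2. Standard facts

Besides the Sobolev inequality and the $L^p$ boundedness of Riesz transforms, we use the following three facts. They hold for data of any size.

**Local theory** ([J1, J2]; see [D, Section 2] for smoothing and the periodic setting). For $0<\gamma<1$ and mean-zero $\theta_0\in H^2$, equation (1) has a unique maximal solution

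$$\theta\in C([0,T);L^2)\cap L^\infty_{\rm loc}([0,T);H^2)\cap L^2_{\rm loc}([0,T);H^{2+\gamma/2}),\qquad 0<T\le\infty .$$

It is smooth on $\mathbb T^2\times(0,T)$. If $T<\infty$, then $\|\theta(t)\|_{H^2}$ is unbounded as $t\uparrow T$.

**Kernels** (see [CC, CTV]). For smooth periodic $f$,

$$
\Lambda^\gamma f(x)=\frac{a}{2\pi}\int\frac{f(x)-f(x+z)}{|z|^{2+\gamma}}\,dz,\qquad
\mathcal R^\perp f(x)=-\frac1{2\pi}\int\big(f(x)-f(x+z)\big)\frac{z^\perp}{|z|^3}\,dz. \tag{2}
$$

Here $z^\perp=(-z_2,z_1)$, and $a=a(\gamma)$ is positive and continuous on $[\frac12,1]$, with $a(1)=1$. All integrals in $z$ are over $\mathbb R^2$, understood as limits of integrals over $\varepsilon<|z|<1/\varepsilon$.

**Interpolation.** There is an absolute constant $C_1$ such that, for $\frac12\le\gamma<1$ and mean-zero $f\in H^2$,

$$
[f]_{1-\gamma}\le C_1\|f\|_{L^2}^{\gamma/2}\|f\|_{\dot H^2}^{1-\gamma/2}. \tag{3}
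$$

Indeed, splitting the Fourier series at $|n|=\lambda\ge1$ and applying Cauchy–Schwarz gives, with absolute constants,

$$[f]_{1-\gamma}\le C\sum_{n\neq0}|n|^{1-\gamma}|\hat f(n)|\le C\lambda^{2-\gamma}\|f\|_{L^2}+C\lambda^{-\gamma}\|f\|_{\dot H^2}.$$

Now take $\lambda^2=\|f\|_{\dot H^2}/\|f\|_{L^2}$.

By (3), **Theorem 2 implies Theorem 1**, with

$$\gamma_1(R)=\max\Big\{\frac12,\;1-\frac{c}{2C_1R}\Big\}.$$

## 3. The two-point lemma

For $\frac12\le\gamma\le1$, $\delta>0$ and $N\ge1$, define the barrier

$$
\omega(r)=a\int_0^r\frac{ds}{(\delta+Ns)^{\gamma}}.
$$

It is increasing, concave and unbounded, with $\omega(0)=0$ and $\omega'(0)=a\delta^{-\gamma}$.

**Lemma 3.** *The following holds for all $N$ larger than an absolute constant. Let $f$ be smooth and periodic, and put $F=\mathcal R^\perp f\cdot\nabla f+\Lambda^\gamma f$. Suppose that*

$$f(x)-f(y)-\omega(|x-y|)$$

*attains a positive maximum over $\mathbb R^2\times\mathbb R^2$ at $(x,y)$. Then*

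$$F(x)-F(y)\ge\tfrac12\,\omega'(|x-y|)\,\big(f(x)-f(y)\big)>0 .$$

*Proof.* Since the maximum is positive, $x\ne y$. Set

$$r=|x-y|,\qquad e=\frac{x-y}{r},\qquad m=f(x)-f(y),\qquad \rho=\delta+Nr .$$

Then $\omega'(r)=a\rho^{-\gamma}$, and $m>\omega(r)\ge r\omega'(r)$ by concavity. We rescale by $\rho$ and put

$$\phi(z)=f(y+\rho z)-f(y),\qquad h=\frac{x-y}{\rho},\qquad |h|=\frac r\rho\le\frac1N .$$

*Consequences of maximality.* The first derivatives vanish at $(x,y)$, so

$$\nabla f(x)=\nabla f(y)=\omega'(r)\,e. \tag{4}$$

Comparison with the pair $(x+\rho z,\,y+\rho z)$ gives

$$g(z):=m-\phi(z+h)+\phi(z)\ge0. \tag{5}$$

Comparison with the pairs $(y+\rho z,\,y)$ and $(y,\,y+\rho z)$ gives $|\phi(z)|\le m+\omega(\rho|z|)-\omega(r)$. Since $\omega'(r+\rho s)=\omega'(r)(1+Ns)^{-\gamma}\le\omega'(r)(Ns)^{-1/2}$, it follows that

$$|\phi(z)|\le m+\omega(r+\rho|z|)-\omega(r)\le m+2\rho\,\omega'(r)\sqrt{|z|/N}.$$

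Multiplying by $|h|=r/\rho\le 1/N$ and using $r\omega'(r)\le m$, we get

$$|h|\,|\phi(z)|\le \frac{m}{\sqrt N}\big(1+2\sqrt{|z|}\big). \tag{6}$$

*One kernel.* Note that $g(z)=[f(x)-f(x+\rho z)]-[f(y)-f(y+\rho z)]$. Replace $z$ by $\rho z$ in (2), and use (4) and $a\rho^{-\gamma}=\omega'(r)$. This gives

$$
F(x)-F(y)=\frac{\omega'(r)}{2\pi}\int g(z)K(z)\,dz,\qquad K(z)=\frac1{|z|^{2+\gamma}}-\frac{e\cdot z^\perp}{|z|^3}. \tag{7}
$$

In the unit disc both $g$ and $K$ are nonnegative, so we may discard the singularity. Fix a smooth radial function $0\le\chi\le1$ that vanishes near $0$ and equals $1$ for $|z|\ge1$. With $k=\chi K$,

$$
\int gK\,dz\ \ge\ \int gk\,dz\ =\ m\int k\,dz-\int\phi(z)\big(k(z-h)-k(z)\big)\,dz. \tag{8}
$$

The translation by $h$ is legitimate: $\phi$ is bounded and $k=O(|z|^{-2})$, so shifting the disc $|z|<1/\varepsilon$ changes the integral by $O(\varepsilon)$.

The odd part of $k$ integrates to zero. Hence

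$$\int k\,dz\ge\int_{|z|\ge1}|z|^{-2-\gamma}\,dz\ge2\pi .$$

Also $|\nabla k(z)|\le C(1+|z|)^{-3}$, uniformly in $\gamma$ and $e$. As $|h|\le1$, this gives $|k(z-h)-k(z)|\le C|h|(1+|z|)^{-3}$. By (6), the last integral in (8) is at most

$$
\frac{Cm}{\sqrt N}\int\frac{1+2\sqrt{|z|}}{(1+|z|)^3}\,dz=\frac{C_0\,m}{\sqrt N},
$$

where $C_0$ is absolute. If $\sqrt N\ge C_0/\pi$, then $\int gK\,dz\ge\pi m$, and (7) proves the lemma. ∎

## 4. Proof of Theorem 2

Fix $N\ge 1$ as in Lemma 3, and let $c=N^{-1}\min_{1/2\le\gamma\le1}a(\gamma)$. Let $\theta$ be the maximal solution, defined on $[0,T)$. We must show that $T=\infty$.

**Step 1: choice of $\delta$.** As $t\downarrow0$, $\theta(t)$ stays bounded in $H^2$ and tends to $\theta_0$ in $L^2$. By (3), $[\theta(t)-\theta_0]_{1-\gamma}\to0$. So there are $t_0\in(0,T)$ and $M>0$ with

$$[\theta(t_0)]_{1-\gamma}\le M<\frac{c}{1-\gamma}\le\frac{aN^{-\gamma}}{1-\gamma}.$$

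Let $L>0$ be a Lipschitz constant for the smooth function $\theta(t_0)$, and define $\ell>0$ by $L\ell=M\ell^{1-\gamma}$. As $\delta\downarrow0$, we have $\omega(\ell)\to aN^{-\gamma}\ell^{1-\gamma}/(1-\gamma)$. We can therefore fix $\delta>0$ such that

$$\omega(\ell)\ge M\ell^{1-\gamma}=L\ell .$$

The quotient $\omega(r)/r$ decreases in $r$, while $\omega(r)/r^{1-\gamma}=a\int_0^1(\delta/r+Ns)^{-\gamma}ds$ increases. Thus $\omega(r)\ge\min\{Lr,Mr^{1-\gamma}\}$ for all $r$. Consequently

$$W(x,y,t):=\theta(x,t)-\theta(y,t)-\omega(|x-y|)$$

satisfies $W\le0$ at $t=t_0$.

**Step 2: the maximum principle.** Let $t_0<t_1<T$. The function $W$ is invariant under simultaneous integer translations of $x$ and $y$. It tends to $-\infty$ as $|x-y|\to\infty$, uniformly on $[t_0,t_1]$. So it attains its maximum over $\mathbb R^2\times\mathbb R^2\times[t_0,t_1]$.

Suppose this maximum is positive. Then it is attained at a time $t>t_0$, so $\partial_tW\ge0$ at the maximum point. But equation (1) and Lemma 3, applied to $f=\theta(t)$, give

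$$\partial_tW=F(y)-F(x)<0,$$

a contradiction. Hence $W\le0$ for $t_0\le t<T$, and in particular

$$
\|\nabla\theta(t)\|_{L^\infty}\le\omega'(0)=a\delta^{-\gamma}\qquad(t_0\le t<T). \tag{9}
$$

**Step 3: continuation.** This is the usual $H^2$ energy estimate. Since $\nabla\cdot u=0$,

$$
\begin{aligned}
\frac12\frac{d}{dt}\|\Delta\theta\|_{L^2}^2+\|\Lambda^{\gamma/2}\Delta\theta\|_{L^2}^2
&=-\int_{\mathbb T^2}\Big(\Delta u\cdot\nabla\theta+2\sum_j\partial_ju\cdot\nabla\partial_j\theta\Big)\Delta\theta\,dx\\
&\le C\|\nabla\theta\|_{L^{4/\gamma}}\|\Delta\theta\|_{L^2}\|\Delta\theta\|_{L^{4/(2-\gamma)}}\\
&\le C\|\nabla\theta\|_{L^\infty}^2\|\Delta\theta\|_{L^2}^2+\frac12\|\Lambda^{\gamma/2}\Delta\theta\|_{L^2}^2 .
\end{aligned}
$$

The second line uses Hölder's inequality and the boundedness of $\mathcal R^\perp$ on $L^2$ and $L^{4/\gamma}$. The third uses $\dot H^{\gamma/2}\subset L^{4/(2-\gamma)}$ and Young's inequality.

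If $T$ were finite, (9) and Gronwall's inequality would bound $\|\theta(t)\|_{H^2}$ on $[t_0,T)$, contradicting the local theory. So $T=\infty$. Uniqueness, smoothness and the stated regularity class are part of the local theory. This proves Theorem 2, and hence Theorem 1. ∎

## 5. Two by-products

These are not needed for the proof above.

**The critical equation.** For $\gamma=1$ the barrier is $\omega(r)=N^{-1}\log(1+Nr/\delta)$. Given smooth $\theta_0\ne0$, take $t_0=0$, $M=2\|\theta_0\|_{L^\infty}$, $L=\|\nabla\theta_0\|_{L^\infty}$ and $\ell=M/L$. The condition $\omega(\ell)\ge M$ of Step 1 holds with $\delta^{-1}=L(e^{NM}-1)/(NM)\le Le^{NM}$. Step 2 then shows that a smooth solution satisfies

$$\|\nabla\theta(t)\|_{L^\infty}\le\|\nabla\theta_0\|_{L^\infty}\,e^{2N\|\theta_0\|_{L^\infty}} .$$

So the same argument gives critical global regularity. For comparison, the bound in [KNV] is doubly exponential, and the bound in [Ch], on $\mathbb R^2$, has the factor $\exp(C_p\|\theta_0\|_{L^\infty}^p)$ for any $p>1$.

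**Eventual regularity.** Let $\frac12\le\gamma<1$ and $\theta_0\neq0$. There is a time

$$T_*\le C\big(C(1-\gamma)\|\theta_0\|_{L^\infty}\big)^{\gamma/(1-\gamma)},$$

with $C$ absolute, such that a solution that is smooth on $[0,T_*]$ is global.

To see this, note that for $\gamma<1$ the proof of Lemma 3 also works with $\delta=0$, that is, with $\omega(r)=aN^{-\gamma}r^{1-\gamma}/(1-\gamma)$. Keeping $c$ fixed, enlarge the absolute constant $N$ so that $aN^{-\gamma}<c$. Put $B=2\|\theta_0\|_{L^\infty}$, define $r_0$ by $\omega(r_0)=B$, and let $T_*=2/\omega'(r_0)$. This $T_*$ satisfies the stated bound.

Suppose that $W-B(1-t/T_*)$ has a positive maximum for $0\le t\le T_*$. It is attained at some $t>0$. There, in the notation of Lemma 3, $\omega(r)<m\le B$ by the $L^\infty$ maximum principle [CC], so $r<r_0$. Since $\omega\omega'$ is nonincreasing, Lemma 3 gives

$$0\le\partial_tW+\frac B{T_*}<-\frac12\omega(r)\omega'(r)+\frac12\omega(r_0)\omega'(r_0)\le0,$$

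a contradiction. Thus $W\le0$ at time $T_*$. This gives $[\theta(T_*)]_{1-\gamma}<c/(1-\gamma)$, and Theorem 2 applies from that time on.

## References

[Ca] M. Caselli, *Global regularity of critical SQG via a pointwise Leibniz commutator formula*, arXiv:2608.24375 (2026).

[CaV] L. Caffarelli and A. Vasseur, *Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation*, Ann. of Math. 171 (2010), 1903–1930.

[CC] A. Córdoba and D. Córdoba, *A maximum principle applied to quasi-geostrophic equations*, Comm. Math. Phys. 249 (2004), 511–528.

[Ch] H. Choi, *Global well-posedness of slightly supercritical SQG equations and gradient estimate*, arXiv:2112.06416.

[CTV] P. Constantin, A. Tarfulea and V. Vicol, *Long time dynamics of forced critical SQG*, Comm. Math. Phys. 335 (2015), 93–141.

[CV] P. Constantin and V. Vicol, *Nonlinear maximum principles for dissipative linear nonlocal operators and applications*, Geom. Funct. Anal. 22 (2012), 1289–1321.

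[CW] P. Constantin and J. Wu, *Regularity of Hölder continuous solutions of the supercritical quasi-geostrophic equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 25 (2008), 1103–1110.

[CZV] M. Coti Zelati and V. Vicol, *On the global regularity for the supercritical SQG equation*, Indiana Univ. Math. J. 65 (2016), 535–552; arXiv:1410.3186.

[D] H. Dong, *Dissipative quasi-geostrophic equations in critical Sobolev spaces: smoothing effect and global well-posedness*, Discrete Contin. Dyn. Syst. 26 (2010), 1197–1211.

[DKV] M. Dabkowski, A. Kiselev and V. Vicol, *Global well-posedness for a slightly supercritical surface quasi-geostrophic equation*, Nonlinearity 25 (2012); arXiv:1106.2137.

[IL] H. Ishii and P.-L. Lions, *Viscosity solutions of fully nonlinear second-order elliptic partial differential equations*, J. Differential Equations 83 (1990), 26–78.

[J1] N. Ju, *Existence and uniqueness of the solution to the dissipative 2D quasi-geostrophic equations in the Sobolev space*, Comm. Math. Phys. 251 (2004), 365–376.

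[J2] N. Ju, *Dissipative 2D quasi-geostrophic equation: local well-posedness, global regularity and similarity solutions*, Indiana Univ. Math. J. 56 (2007), 187–206.

[K] A. Kiselev, *Nonlocal maximum principles for active scalars*, Adv. Math. 227 (2011), 1806–1826.

[KN] A. Kiselev and F. Nazarov, *A variation on a theme of Caffarelli and Vasseur*, Zap. Nauchn. Sem. POMI 370 (2009), 58–72.

[KNV] A. Kiselev, F. Nazarov and A. Volberg, *Global well-posedness for the critical 2D dissipative quasi-geostrophic equation*, Invent. Math. 167 (2007), 445–453.

[MX] C. Miao and L. Xue, *On the regularity issues of a class of drift-diffusion equations with nonlocal diffusion*, arXiv:1507.04806.

[Y] X. Yu, *Remarks on the global regularity for the super-critical 2D dissipative quasi-geostrophic equation*, J. Math. Anal. Appl. 339 (2008), 359–371.
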